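\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\perm}{\operatorname{perm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Counting coprime matchings with an arbitrary interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an interval $I$ of $n$ consecutive integers, let $C(I)$ be the number of
bijections from $I$ to $\{1,2,\dots,n\}$ with corresponding numbers coprime.
We prove an asymptotic formula for $C(I)$ that is uniform in $I$. We deduce
that $C(I)c_0^n/n!$ lies between $n^{-1/2}$ and $n^{3/2+\epsilon}$ for large
$n$, where $c_0=2.65044\dots$, that both exponents are sharp, and that the
minimum is asymptotically attained at $I=\{0,1,\dots,n-1\}$. We also show that
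two intervals of length $n$ in $[1,e^{2n}]$ have either no coprime matching or
$n!/(c_0+o(1))^n$ of them.
\end{abstract}

\subjclass[2020]{11B75, 11N25, 05A16, 15A15}
\keywords{coprime matching, coprime permutation, permanent}
\maketitle

\section{Introduction}

A coprime matching between two sets of integers is a bijection $\sigma$ with
$\gcd(a,\sigma(a))=1$ for every $a$. For an interval $I$ of $n$ consecutive
integers, let $C(I)$ be the number of coprime matchings between $I$ and
$[n]=\{1,2,\dots,n\}$. Settling a conjecture of Newman, Pomerance and Selfridge
\cite{PS} proved that $C(I)\ge1$ for every $I$. Bohman and Peng \cite{BP} found
matchings between two arbitrary intervals of the same even length whose members
are not too large, and Pomerance \cite{P1} extended their range.

The counting problem has been studied for $I=[n]$. Pomerance \cite{P2} proved
that
\begin{equation}\label{eq:pom}
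n!/3.73^n<C([n])<n!/2.5^n
\end{equation}
for large $n$. Sah and Sawhney \cite{SS} then showed that, for some $c>0$,
\[
C([n])=\frac{n!}{c_0^n}\exp\big(O(ne^{-c\sqrt{\log n\log\log n}})\big),
\]
where
\[
c_0=2\prod_{p>2}\frac{p(p-2)^{1-2/p}}{(p-1)^{2-2/p}}=2.65044\dots
\]
is the constant predicted by McNew (see \cite{P2}). Both lower bounds use that
each member of $[n]$ has few prime factors, and so has many possible partners.
A member of a general interval may be divisible by every prime up to $n$, and
then it has just one.

We extend \eqref{eq:pom} to every interval, with the best exponential and
polynomial factors, and we identify the worst case. Put
\[
u(b)=\prod_{p\mid b,\ p>2}\frac{p-1}{p-2},\qquad
\Delta=\prod_{\substack{d>1\\ d\text{ odd, squarefree}}}
\Big(1-\frac1{\varphi(d)^2}\Big)^{-1},
\]
and let $\{x\}$ be the fractional part of $x$.

\begin{theorem}\label{thm:main}
Let $\epsilon>0$. For all large $n$ and every interval $I$ of $n$ consecutive
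integers,
\[
n^{-1/2}\,\frac{n!}{c_0^n}<C(I)<n^{3/2+\epsilon}\,\frac{n!}{c_0^n}.
\]
The exponents $-1/2$ and $3/2$ are best possible. Moreover, as $n\to\infty$,
\[
\min_I C(I)\sim C(\{0,1,\dots,n-1\})\sim
\frac{\kappa\,u(n)\,n!}{c_0^n\sqrt n}
\prod_{2<p\le n}\Big(\frac{p-1}{p-2}\Big)^{2\{n/p\}},
\]
where $\kappa=\sqrt{2\pi}\,\Delta\prod_{p>2}(1-(p-1)^{-2})$.
\end{theorem}

Translating $I$ by $n!$ does not change $C(I)$, so the minimum is the same over
intervals of positive integers.

The position of $C(I)$ between the two bounds depends on parity and on the
least popular member of $I$. Call $I$ \emph{odd} if it has more odd members
than even members. Let $D(I)$ be the minimum, over $a\in I$, of the number of
$b\in[n]$ with $a+b$ odd and $\gcd(a,b)=1$.

\begin{theorem}\label{thm:order}
Uniformly in $I$, for large $n$,
\[
C(I)=\frac{n!}{c_0^n}\,D(I)\,n^{\pm1/2}\exp\big(O((\log\log n)^4)\big),
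\]
with the plus sign if $I$ is odd and the minus sign otherwise.
\end{theorem}

Both theorems come from an asymptotic formula. For an integer $a$ let
\[
W(a)=\sum_{\substack{b\in[n],\ a+b\text{ odd}\\ \gcd(a,b)=1}}u(b).
\]
Let $\Xi(I)=1$ if $I$ is not odd. If $I$ is odd, let $\Xi(I)$ be the sum of
$u(b)/W(a)$ over the coprime pairs of odd numbers $a\in I$, $b\in[n]$.

\begin{theorem}\label{thm:asym}
For each $\epsilon>0$, uniformly in $I$,
\[
C(I)=\big(1+O_\epsilon(n^{-1+\epsilon})\big)\,\pi\Delta\,ne^{-n}\,\Xi(I)\,
\frac{\prod_{a\in I}W(a)}{\prod_{b\in[n]}u(b)}.
\]
\end{theorem}

When both intervals are arbitrary, a matching need not exist. In a wide range,
however, one matching forces the full number. Write $C(I,J)$ for the number of
coprime matchings between $I$ and $J$.

\begin{theorem}\label{thm:two}
Let $n$ be large and let $I,J\subset[1,x]$ be intervals of $n$ consecutive
integers, where $\log x\le n\log n/(\log\log n)^5$. Then either $C(I,J)=0$ or
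\[
C(I,J)=\frac{n!}{c_0^n}\exp\Big(O\Big(\sqrt n(\log n)^3
+\frac{\log x}{\log n}(\log\log n)^3\Big)\Big)=\frac{n!}{(c_0+o(1))^n}.
\]
\end{theorem}

By \cite{P1}, there is a constant $c$ such that the first alternative does not
occur if $n$ is even and $n>c(\log x)^2$.

We weight coprime pairs by the entropy-maximizing distribution of \cite{SS},
and we evaluate the resulting permanents with a variant of a formula of
McCullagh \cite{M}, proved in Section \ref{sec:perm}. Uniformity in $I$ rests
on two facts: the sieve errors of all the members of $I$ have a small total,
and at most one member of $I$ has very few partners. Theorems \ref{thm:asym},
\ref{thm:order}, \ref{thm:main} and \ref{thm:two} are proved, in that order, in
Sections \ref{sec:asym}--\ref{sec:two}.

\section{Preliminaries}\label{sec:pre}

Throughout, $n$ is large, $p$ is prime, and $\ell=\log\log n$. All estimates
are uniform in the intervals. We write $O_*(Z)$ for a quantity that is
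$O_\epsilon(n^\epsilon Z)$ for every $\epsilon>0$.

Let $q$ be the product of the odd primes up to $z$. We take $z=n$, except in
Section \ref{sec:two}, where $z=\sqrt n$. From now on, for any integer $a$,
\[
u(a)=\prod_{p\mid\gcd(a,q)}\frac{p-1}{p-2},\qquad
\theta=\prod_{p\mid q}\Big(1-\frac1{(p-1)^2}\Big).
\]
For $z=n$ this agrees on $[n]$ with the earlier definition of $u$. We have
$1\le u(a)\ll\log n$ and $1/2<\theta<1$. The factor at $p$ in $c_0$ is
$1+O(p^{-2})$, so
\begin{equation}\label{eq:cz}
2\theta\prod_{p\mid q}\Big(\frac{p-1}{p-2}\Big)^{2/p}
=c_0\Big(1+O\Big(\frac1{z\log z}\Big)\Big).
\end{equation}
An interval of length $n$ has $n/p+O(1)$ multiples of $p$. Hence, for any two
such intervals,
\begin{equation}\label{eq:norm}
(2\theta)^n\prod_{a\in I}u(a)\prod_{b\in J}u(b)
=c_0^n\exp\Big(O\Big(\frac n{z\log z}+\ell\Big)\Big).
\end{equation}

Define
\[
K_p(a,b)=1-\frac{(p1_{p\mid a}-1)(p1_{p\mid b}-1)}{(p-1)^2},\qquad
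K=\prod_{p\mid q}K_p.
\]
Each $K_p$ has mean $1$ in either variable. The function $K_2(a,b)$ is $2$ if
$a+b$ is odd and $0$ otherwise, and
\[
K(a,b)=\theta u(a)u(b)1_{\gcd(a,b,q)=1}\ll(\log n)^2.
\]
With $\omega$ counting distinct prime factors, put $H=K-1$ and
\[
G(b,b')=\frac1q\sum_{a\bmod q}H(a,b)H(a,b'),\qquad
w(b)=2^{\omega(\gcd(b,q))}\log n.
\]

\begin{lemma}\label{lem:ap}
For a finite progression $Z$ with difference $2$ and integers $b,b'$,
\begin{gather*}
\sum_{a\in Z}H(a,b)\ll w(b),\\
\sum_{a\in Z}H(a,b)H(a,b')=|Z|G(b,b')+O(w(b)w(b')).
\end{gather*}
\end{lemma}
\begin{proof}
The sum over $Z$ of a function $\sum_{d\mid q}\phi_d1_{d\mid a}$ differs from
$|Z|$ times its mean by at most $\sum|\phi_d|$. This norm is submultiplicative.
The norm of $K_p(\cdot,b)$ is $2p/(p-1)$ if $p\mid b$ and $p/(p-1)$ otherwise.
So $H(\cdot,b)$ has norm $O(w(b))$ and mean $0$.
\end{proof}

For $z=n$ we introduce the row averages
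\begin{equation}\label{eq:r}
r(a)=\frac1n\sum_{b\in[n]}K_2(a,b)K(a,b)=\frac{2\theta u(a)W(a)}n.
\end{equation}
Let
\[
\psi_\eta(d)=\prod_{p\mid d}\frac{1+p^{-\eta}}{(1-1/p)^2},
\]
so that $\psi_\eta(p)\le8$ for $\eta\ge0$. Sums involving $\psi_\eta(d)$, or
the numbers $\beta(d)$ below, are restricted to divisors $d$ of $2q$.

\begin{lemma}\label{lem:beta}
There are real numbers $\beta(d)$ with $\sum_d\beta(d)/d=0$ such that
\[
r(a)=1-\sum_{d\mid a}\beta(d)
\]
for every integer $a$. Uniformly for $0\le\eta\le1/2$, they satisfy
\begin{equation}\label{eq:beta}
\beta(d)\ll\Big(\frac dn\Big)^\eta\frac{\psi_\eta(d)}d,\qquad
\beta(d)\ll\frac{\psi_1(d)\log n}n.
\end{equation}
For every interval $I$ of length $n$,
\begin{equation}\label{eq:l1}
\sum_{a\in I}|r(a)-1|\ll(\log n)^2.
\end{equation}
\end{lemma}
\begin{proof}
Expand $K_2K=\sum_{d,f\mid2q}h(d,f)1_{d\mid a}1_{f\mid b}$. Here $h(d,f)$ is
the product over $p\le n$ of $h_p(\gcd(d,p),\gcd(f,p))$, where
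\begin{gather*}
h_p(1,1)=1-\frac1{(p-1)^2},\qquad h_p(p,p)=-\frac{p^2}{(p-1)^2},\\
h_p(p,1)=h_p(1,p)=\frac p{(p-1)^2}.
\end{gather*}
Thus $h$ is symmetric and $\sum_fh(d,f)/f=1_{d=1}$. Both identities follow on
setting
\[
\beta(d)=\frac1n\sum_{f\mid2q}h(d,f)\{n/f\}.
\]
For $0\le\eta\le1$ we have $\{n/f\}\le(n/f)^{1-\eta}$, so
\[
|\beta(d)|\le n^{-\eta}\prod_{p\mid d}\frac{p+p^{1+\eta}}{(p-1)^2}
\prod_{p\le n}\Big(1+\frac{p^\eta}{(p-1)^2}\Big).
\]
The last product is $O(1)$ for $\eta\le1/2$ and $O(\log n)$ for $\eta=1$, which
gives \eqref{eq:beta}. Finally, the sum in \eqref{eq:l1} is at most
\[
\sum_d\Big(\frac nd+1\Big)|\beta(d)|
\ll\log n\sum_d\frac{\psi_1(d)}d+\sum_d\frac{\psi_0(d)}d\ll(\log n)^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:one}
We have $1\le W(a)\ll n$ for every $a$. Also $W(a)\ge n/(5\log n)$ for every
$a\in I$ with at most one exception, and with no exception if $I=[n]$.
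\end{lemma}
\begin{proof}
One of $b=1,2$ is counted by $W(a)$, and
$\sum_{b\le n}u(b)\le n\prod_{p>2}(1+1/(p(p-2)))$. There are $\sim n/(2\log n)$
primes in $(\sqrt n,n/2]$. If such a prime $p$ does not divide $a$, then $p$ or
$2p$ is counted by $W(a)$. At most one of these primes divides a member of
$[n]$, and so at most one divides two given members of $I$.
\end{proof}

Put
\[
y=(\log n)^{20},\qquad m(a)=\sum_{p\mid a,\ y<p\le n}\frac1p.
\]
Call $a$ \emph{rich} if $m(a)>(\log n)^{-5}$, and \emph{ordinary} otherwise.
Note that $u(a)\ll\ell$ for ordinary $a$.

\begin{lemma}\label{lem:rich}
An interval of length $n$ has fewer than $(\log n)^6$ rich members, and the sum
of $m(a)$ over them is $O(\ell)$.
\end{lemma}
\begin{proof}
Two members share at most $\log n$ primes exceeding $y$. Since
$k\le1+\binom k2$ for all $k\ge0$, any set $S$ of at most $2(\log n)^6$ members
satisfies
\[
\sum_{a\in S}m(a)\le\sum_{p\le n}\frac1p+\frac{|S|^2\log n}y\ll\ell.
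\]
Both assertions follow.
\end{proof}

\section{The permanent}\label{sec:perm}

The determinant in the next lemma, and the expansion leading to it, are due to
McCullagh \cite{M}; see \cite{DW} and \cite{L} for other versions. We need to
allow growing entries and inexact column sums, so we give a proof. The bound
for the tail of the expansion adapts the Gaussian argument of Han and
Niles-Weed \cite{HN} (compare \cite[Lemma 3.3]{DW}) and an inequality of Roos
\cite{R}.

\begin{lemma}\label{lem:perm}
Let $N$ be large and $\log N\le L\le N^{1/20}$. Let $B$ be a real $N\times N$
matrix with zero row sums, whose entries and column sums are at most $L$ in
absolute value. Suppose that the singular values of $T=B/N$ are at most $2/3$
and have sum at most $L$. Then
\[
\perm(1+B_{ij})_{i,j}=N!\,\det({\rm Id}-T^tT)^{-1/2}\big(1+O(L^{19}/N)\big).
\]
\end{lemma}
\begin{proof}
Let $m_k$ be the sum of the permanents of the $k\times k$ submatrices of $T$,
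with $m_0=1$. Then
\begin{equation}\label{eq:rook}
\frac{\perm(1+B_{ij})_{i,j}}{N!}=\sum_{k=0}^N\frac{N^k(N-k)!}{N!}\,m_k.
\end{equation}
We compare this with $Z(1)$, where
$Z(x)=\det({\rm Id}-x^2T^tT)^{-1/2}=\sum z_kx^k$. Note that $z_k\ge0$ and
$Z(1)\ge1$.

\emph{Large $k$.} Take a singular value decomposition
$T=\sum_l\sigma_l\mathbf u_l\mathbf v_l^t$ and independent standard complex
Gaussians $g_l$. Put
\[
\xi=\sum_l\sqrt{\sigma_l}\,g_l\mathbf u_l,\qquad
\xi'=\sum_l\sqrt{\sigma_l}\,g_l\mathbf v_l.
\]
Then $\E\,\xi_i\overline{\xi'_j}=T_{ij}$, and Wick's formula gives
$m_k=\E\,e_k(\xi)\overline{e_k(\xi')}$, where $e_k$ is the elementary symmetric
polynomial. The coordinates of $\xi'$ have sum $0$. The sum $S$ of the
coordinates of $\xi$ satisfies
\[
\E|S|^2=\sum_l\sigma_l(\mathbf u_l\cdot\one)^2\le\sqrt N\,\|T^t\one\|_2\le L.
\]
So the Hermitian form $Q=\sum\sigma_l|g_l|^2+|S|^2/(12L)$ has eigenvalues in
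$[0,3/4]$ and trace at most $L+1$. Hence $\E e^{6Q/5}=e^{O(L)}$.

For complex $s$ we have $2|sS|\le12L+|sS|^2/(12L)$, so the
arithmetic--geometric mean inequality gives
\[
\prod_i|1+s\xi_i|^2\le e^{12L}(1+|s|^2Q/N)^N.
\]
Cauchy's inequality for coefficients, with the best radius, yields
\[
|e_k(\xi)|^2\le\frac{e^{12L}N^N}{k^k(N-k)^{N-k}}\Big(\frac QN\Big)^k
\le e^{12L}(N+1)\binom Nk\Big(\frac QN\Big)^k.
\]
The same holds for $\xi'$. Thus the $k$th term of \eqref{eq:rook} has absolute
value at most
\[
e^{12L}(N+1)\E Q^k/k!\le(5/6)^ke^{O(L)}.
\]
Also $z_k\le(5/6)^kZ(6/5)\le(5/6)^ke^{O(L)}$. So there is some $k_0=O(L)$ such
that the terms with $k>k_0$ contribute $O(1/N)$ both to \eqref{eq:rook} and to
$Z(1)$.

\emph{Small $k$.} The indicator that $i_1,\dots,i_k$ are distinct is the sum of
${\rm sgn}(\alpha)$ over the permutations $\alpha$ of $[k]$ with
$i_{\alpha(l)}=i_l$ for all $l$. Hence
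\[
m_k=\frac1{k!}\sum_{\alpha,\alpha'}{\rm sgn}(\alpha\alpha')V(\alpha,\alpha'),
\]
where $V(\alpha,\alpha')$ is the sum of $\prod_lT_{i_lj_l}$ over the sequences
$(i_l)$ constant on the cycles of $\alpha$ and $(j_l)$ constant on the cycles
of $\alpha'$. Form a bipartite multigraph whose vertices are these cycles, with
one edge for each $l\in[k]$ joining the two cycles containing $l$. The sign and
$V$ are multiplicative over components. So, as formal power series,
$\sum m_kx^k=\exp(\sum\gamma_kx^k)$, where $\gamma_k$ is the part of the
displayed expression coming from connected graphs.

A fixed point of $\alpha'$ makes $V=0$, since the row sums vanish. Discard such
pairs; in particular $\gamma_1=0$. For a connected graph let $\chi$ be $k$
minus the number of vertices of degree at least $2$. Then
$2\chi=\sum_v|\deg v-2|$. If $\chi=0$, then $k$ is even and the graph is a
cycle. There are $(k-1)!$ such pairs, each with sign $1$ and
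$V=\tr((T^tT)^{k/2})$. They contribute exactly the coefficient of $x^k$ in
$\log Z(x)$.

Suppose $\chi\ge1$. The degrees different from $2$ have sum at most $6\chi$.
Cutting at these vertices splits the graph into $j\le3\chi$ paths, and there
are $j-\chi$ vertices of degree at least $3$. On each path, sum over the
indices of the vertices of degree $1$ or $2$. The result is at most $L^2/N$ in
absolute value. Indeed, $T$ has operator norm at most $1$, while the rows and
columns of $T$ and the vector $T^t\one$ have entries at most $L/N$ in absolute
value, and so have length at most $L/\sqrt N$. Therefore
\[
|V|\le N^{j-\chi}(L^2/N)^j\le(L^6/N)^\chi.
\]
Each of $\alpha,\alpha'$ has at most $6\chi$ points outside its $2$-cycles. A
set of at most $k$ points has at most $\sqrt{k!}$ pairings, so there are at
most $2k^{6\chi}\sqrt{k!}$ choices for each permutation. For $k\le k_0$, the
graphs with $\chi\ge1$ thus contribute at most
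\[
4\sum_{\chi\ge1}(k^{12}L^6/N)^\chi\ll L^{18}/N
\]
in absolute value to $\gamma_k$. Exponentiating, and using $z_k\ge0$, we get
$\sum_{k\le k_0}|m_k-z_k|\ll Z(1)L^{19}/N$. Since $N^k(N-k)!/N!=1+O(L^2/N)$ for
$k\le k_0$, the lemma follows.
\end{proof}

\section{The asymptotic formula}\label{sec:asym}

For $a\in I$ and $b\in[n]$ of opposite parity, put
\[
P(a,b)=\frac{u(b)1_{\gcd(a,b)=1}}{W(a)}=\frac{2K(a,b)}{nr(a)},
\]
and put $P(a,b)=0$ for equal parity. Each row of $P$ has sum $1$. Call $a\in I$
\emph{thin} if $r(a)<1/2$. By \eqref{eq:l1} there are $O((\log n)^2)$ thin
numbers, and the sum of $|1/r(a)-1|$ over the others is $O((\log n)^2)$. Since
$w(b)=O_*(1)$ for $b\in[n]$, Lemma \ref{lem:ap} gives
\begin{equation}\label{eq:col}
\sum_{a\text{ not thin}}P(a,b)=1+O_*(1/n),\qquad
\max_{a\text{ not thin}}P(a,b)=O_*(1/n).
\end{equation}

\begin{proposition}\label{prop:block}
Let $X\subset I$ consist of numbers of one parity and $Y\subset[n]$ of numbers
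of the other, with $|X|=|Y|=N=n/2+O((\log n)^2)$. Put
$\rho(a)=\sum_{b\in Y}P(a,b)$. Then the submatrix $P[X,Y]$ satisfies
\[
\perm P[X,Y]=(1+O_*(1/n))\sqrt\Delta\,\frac{N!}{N^N}\prod_{a\in X}\rho(a).
\]
\end{proposition}
\begin{proof}
Suppose first that $X$ has no thin member. Then $\rho(a)=1+O_*(1/n)$. Put
\[
B(a,b)=\frac{NP(a,b)}{\rho(a)}-1=\lambda(a)K(a,b)-1,\qquad
\lambda(a)=\frac{2N}{nr(a)\rho(a)}.
\]
The row sums of $B$ vanish and its entries are $O_*(1)$. We have
$\sum_{a\in X}|\lambda(a)-1|=O_*(1)$, and $X$ is a progression of difference
$2$ with $O((\log n)^2)$ terms removed. So Lemma \ref{lem:ap} gives, for
$b,b'\in Y$,
\begin{equation}\label{eq:gram}
\sum_{a\in X}B(a,b)=O_*(1),\qquad
\sum_{a\in X}B(a,b)B(a,b')=NG(b,b')+O_*(1).
\end{equation}
The identity $1_{\gcd(a,b)=1}=\sum_{d\le n}\mu(d)1_{d\mid a}1_{d\mid b}$ shows
that the coprimality matrix on $X\times Y$ has trace norm at most
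$\sum_{d\le n}2n/d$. We obtain $B$ by scaling its rows and columns by factors
$O_*(1)$ and subtracting the all-ones matrix. So the singular values of $T=B/N$
have sum $O_*(1)$.

To locate them, let $U$ be the matrix with entries $H(a,b)/\sqrt{Nq}$, for
$a\bmod q$ and $b\in Y$. Let $M$ be the $q\times q$ matrix with entries
$G(a,a')/q$. By \eqref{eq:gram}, the entries of $T^tT-U^tU$ are $O_*(n^{-2})$.
By Lemma \ref{lem:ap} and the symmetry of $H$, the $(a,a')$ entry of $UU^t-M$
is $O_*(w(a)w(a')/(nq))$. The mean of $w^2$ modulo $q$ is $O((\log n)^5)$. So
both differences have Frobenius norm and trace $O_*(1/n)$.

The matrix $(K_p(a,b)/p)_{a,b\bmod p}$ has nonzero eigenvalues $1$ and
$-1/(p-1)$, the first belonging to the constant vector. Taking tensor products,
the nonzero eigenvalues of $M=(H/q)^2$ are $\varphi(d)^{-2}$ for $d\mid q$,
$d>1$.

The Hoffman--Wielandt inequality \cite{HW} says that the Euclidean distance
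between the ordered spectra of two real symmetric matrices is at most the
Frobenius norm of their difference. Also $U^tU$ and $UU^t$ have the same
nonzero eigenvalues. Let $(\nu_i)$ and $(\nu_i')$ be the eigenvalues of $T^tT$
and $M$ in decreasing order, padded with zeros. Then
\[
\sum_i(\nu_i-\nu_i')^2=O_*(n^{-2}),\qquad\sum_i(\nu_i-\nu_i')=O_*(1/n).
\]
In particular $\nu_1=1/4+o(1)$. The derivative of $\log(1-x)+x$ is $O(x)$ on
$[0,1/2]$, so the Cauchy--Schwarz inequality gives
\[
\log\det({\rm Id}-T^tT)=\sum_i\log(1-\nu_i')+O_*(1/n)=-\log\Delta+O_*(1/n).
\]
In the last step we used $\sum_{d>n}\varphi(d)^{-2}=O_*(1/n)$. Lemma
\ref{lem:perm}, with $L=n^\epsilon$ for any small fixed $\epsilon$, now proves
the proposition in this case.

In general let $E$ be the set of thin members of $X$, and let $s=|E|$. We may
assume that no $\rho(a)$ vanishes, since otherwise both sides are $0$.
Expanding along the rows in $E$ gives
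\[
\perm P[X,Y]=\sum_{\phi}\perm P[X\setminus E,Y\setminus\phi(E)]
\prod_{a\in E}P(a,\phi(a)),
\]
where $\phi$ runs over the injections $E\to Y$. By the first case, the
permanent on the right is $1+O_*(1/n)$ times
\[
\sqrt\Delta\,\frac{(N-s)!}{(N-s)^{N-s}}
\prod_{a\in X\setminus E}\Big(\rho(a)-\sum_{b\in\phi(E)}P(a,b)\Big).
\]
Up to factors $1+O_*(1/n)$, the fraction is $e^sN!/N^N$ by Stirling's formula,
and the product is $e^{-s}\prod_{a\in X\setminus E}\rho(a)$ by \eqref{eq:col}.
This holds uniformly in $\phi$.

It remains to estimate $\sum_\phi\prod_{a\in E}P(a,\phi(a))/\rho(a)$. This is
the probability that independent choices from the distributions
$P(a,\cdot)/\rho(a)$ on $Y$, for $a\in E$, are distinct. We have
$W(a)\rho(a)=W(a)+O((\log n)^3)$. So by Lemma \ref{lem:one}, all but at most
one of these distributions give mass $O_*(1/n)$ to each point. Any two choices
therefore agree with probability $O_*(1/n)$, and the sum is $1+O_*(1/n)$.
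\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
Put $C^*=C(I)\prod_{b\in[n]}u(b)/\prod_{a\in I}W(a)$. If $I$ is not odd, it has
as many even members as $[n]$ has odd members. Every pair in a coprime matching
then has opposite parity. So $C^*$ is the product of two permanents as in
Proposition \ref{prop:block}, of sizes $\lfloor n/2\rfloor$ and
$\lceil n/2\rceil$, with every $\rho(a)=1$. Stirling's formula gives
$C^*=(1+O_*(1/n))\pi\Delta ne^{-n}$.

Suppose that $I$ is odd, with $n=2N+1$. For odd $b\in[n]$ let $\nu(b)$ be the
sum of $u(b)/W(a)$ over the odd $a\in I$ coprime to $b$, so that
$\Xi(I)=\sum_b\nu(b)$. Lemma \ref{lem:one} gives $\sum_{a\in I}1/W(a)\ll\log n$,
so $\nu(b)\ll u(b)\log n$. For odd $a$, removing the powers of $2$ from the
numbers counted by $W(a)$ shows that $W(a)$ is $O(\log n)$ times the sum of
$u(b)$ over the odd $b\le n$ coprime to $a$. Hence
\begin{equation}\label{eq:xi}
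n/\log n\ll\Xi(I)\ll n\log n.
\end{equation}
A coprime matching now has exactly one pair of odd numbers. Sum over this pair
and apply Proposition \ref{prop:block} to the two remaining blocks. We get
\[
C^*=(1+O_*(1/n))\Delta\Big(\frac{N!}{N^N}\Big)^2
\sum_{b\text{ odd}}\nu(b)\prod_{a\in I}(1-P(a,b)).
\]
By \eqref{eq:col} the product is
$e^{-1}+O_*(1/n)+O(\sum_{a\text{ thin}}P(a,b))$. Each row of $P$ has sum $1$,
so the sum over $b$ is $\Xi(I)/e+O_*(1)$. The theorem follows from
\eqref{eq:xi} and $(N!/N^N)^2=(1+O(1/n))\pi ne^{1-n}$.
\end{proof}

\section{The order of magnitude}\label{sec:order}

Let $a_0$ be a member of $I$ at which $W$ is least, and put $F=W(a_0)$. By
\eqref{eq:r},
\begin{equation}\label{eq:WI}
\mathcal W(I):=\prod_{a\in I}W(a)
=F\Big(\frac n{2\theta}\Big)^{n-1}\prod_{a\in I,\ a\ne a_0}\frac{r(a)}{u(a)}.
\end{equation}
The bound \eqref{eq:l1} is too weak to determine the power of $n$ in this
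product, so we look for cancellation.

We use the following standard bound (see \cite[Theorem 01]{HT}). If $g$ is
multiplicative and supported on squarefree numbers, with $0\le g(p)\le8$, then
for $x\ge2$,
\begin{equation}\label{eq:HT}
\sum_{d\le x}g(d)\ll\frac x{\log x}\exp\Big(\sum_{p\le x}\frac{g(p)}p\Big).
\end{equation}
With partial summation it gives, for $0<\eta\le1/2$,
\begin{equation}\label{eq:psi}
\sum_{d\le x}\psi_\eta(d)\ll\frac x\eta,\qquad
\sum_{d\le x}\Big(\frac dn\Big)^\eta\frac{\psi_\eta(d)}d
\ll\frac{(x/n)^\eta}{\eta^2}.
\end{equation}

\begin{proposition}\label{prop:logr}
We have $\sum_{a\in I,\,a\ne a_0}\log r(a)\ll\ell^4$.
\end{proposition}
\begin{proof}
Call $d$ smooth if it has no prime factor exceeding $y$. Use \eqref{eq:beta}
with $\eta=1/2$ for $d\le\sqrt n$ and with $\eta=0$ for larger $d$. This gives
\begin{equation}\label{eq:smooth}
\sum_{d\text{ smooth}}|\beta(d)|\ll n^{-1/4}
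+n^{-1/80}\prod_{p\le y}(1+8p^{-39/40})\ll n^{-1/100}.
\end{equation}
If $m(a)\le1$, the sum of $\psi_0(d)/d$ over the divisors of $a$ that are not
smooth is $O(m(a)(\log y)^2)$. Thus
\begin{equation}\label{eq:rm}
r(a)-1\ll m(a)\ell^2+n^{-1/100}\qquad(m(a)\le1).
\end{equation}

For $a\ne a_0$, Lemma \ref{lem:one} gives $\log r(a)\ll\ell$. We use this when
$m(a)\ell^2$ exceeds a small constant, and \eqref{eq:rm} otherwise. It follows
that $\log r(a)\ll m(a)\ell^3$ for every rich $a\ne a_0$. By Lemma
\ref{lem:rich}, these numbers contribute $O(\ell^4)$.

For ordinary $a$ we have $r(a)-1\ll(\log n)^{-4}$, so \eqref{eq:l1} gives
\begin{equation}\label{eq:lin}
\sum_{a\in I\text{ ordinary}}|\log r(a)-(r(a)-1)|\ll(\log n)^{-2}.
\end{equation}
Let $N_d$ be the number of ordinary multiples of $d$ in $I$. If $a_0$ is
ordinary, its term is negligible. So it suffices to bound
\[
\sum_{a\in I\text{ ordinary}}(r(a)-1)=-\sum_d\beta(d)\Big(N_d-\frac nd\Big).
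\]

Let $R_d$ be the number of pairs of rich members of $I$ that are both divisible
by $d$. Then $|N_d-n/d|\le2+R_d$. A common divisor of a pair divides its
difference, so $R_d=0$ for $d\ge n$ and $\sum_dR_d=O_*(1)$. The second bound in
\eqref{eq:beta} now gives $\sum_dR_d|\beta(d)|=O_*(1/n)$. By \eqref{eq:psi}
with $\eta=1/\log y$, the terms $d\le ny$ therefore contribute $O(\ell^2)$.
Taking $\eta=1/2$ shows that $\sum_{d>n}|\beta(d)|n/d\ll1$. We are left with
$\sum_{d>ny}N_d|\beta(d)|$, in which $N_d\le1$.

Consider first those $d$ with a prime factor $p$ in $(y,d/n)$. Write $d=pd'$.
Since $d'>n$, it divides at most one $a\in I$. For $N_d\ne0$, this $a$ must be
ordinary and divisible by $p$. So these $d$ contribute
\[
\ll(\log n)^{-5}\sum_{d'}\frac{\psi_0(d')}{d'}\ll(\log n)^{-3}.
\]

Of the remaining $d$, those exceeding $n^2$ are smooth and are covered by
\eqref{eq:smooth}. The others lie in intervals $(nV,2nV]$ with $V=2^jy\le n$
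and $j\ge0$, and have no prime factor in $(y,V]$. Take $\eta=1/\log V$, so that
$\sum_{p>V}p^{-1-\eta}\ll1$. By \eqref{eq:beta} and \eqref{eq:HT}, one such
interval contributes
\[
\ll\frac1{\log n}\exp\Big(\sum_{p\le y}\frac2p+\sum_{V<p\le n}\frac1p\Big)
\ll\frac{\ell^2}{\log V}.
\]
The sum over $j$ is $O(\ell^3)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Insert \eqref{eq:WI} in Theorem \ref{thm:asym}, and use Proposition
\ref{prop:logr}, \eqref{eq:norm} and Stirling's formula. This gives
\[
C(I)=\frac{n!}{c_0^n}\,\frac{F\,\Xi(I)}{\sqrt n}\exp(O(\ell^4)).
\]
Now apply \eqref{eq:xi} and $D(I)\le F\ll D(I)\log n$.
\end{proof}

Since $D(I)\le n$, the upper bound in Theorem \ref{thm:main} follows. By Lemma
\ref{lem:one} we have $D([n])=n^{1+o(1)}$, so $I=[n]$ with $n$ odd shows that
the exponent $3/2$ is sharp.

\section{The worst interval}\label{sec:worst}

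Let $I_0=\{0,1,\dots,n-1\}$. We first show that the numbers $r(a)$ have little
effect on intervals containing $0$.

\begin{lemma}\label{lem:pnt}
Uniformly for integers $0\le x\le n$, we have $\sum_{a=1}^x(r(a)-1)=o(1)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:beta} and its proof, the sum equals
\[
\frac1n\sum_{d,f}h(d,f)\{x/d\}\{n/f\}.
\]
With $X=p^{-s}$ and $Y=p^{-t}$, the factor at $p$ of
$\sum h(d,f)d^{-s}f^{-t}$ is
\[
(1-XY)\Big(1+\frac{p(X+Y)-1-(2p-1)XY}{(p-1)^2(1-XY)}\Big).
\]
Let $v(d,f)$ be the coefficients of the product over $p\le n$ of the second
factors. Then $\sum|v(d,f)|(df)^{-1/4}\ll1$, and our sum is
\[
\frac1n\sum_{d,f}v(d,f)\sum_{g\mid2q}\mu(g)
\Big\{\frac x{dg}\Big\}\Big\{\frac n{fg}\Big\}.
\]
By the Cauchy--Schwarz inequality, the inner sum is $O(n/\sqrt{df})$.

The inner sum is also $o(n)$, uniformly in $d,f,x$. To see this, fix
$\epsilon>0$. The terms with $g\le\epsilon n$ or $g>n/\epsilon$ contribute
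$O(\epsilon n)$. In the remaining range, dropping the condition $g\mid2q$ costs
$O_\epsilon(n/\log n)$. The product of the fractional parts has total variation
$O(1/\epsilon)$ there, so partial summation and $\sum_{g\le t}\mu(g)=o(t)$
prove the claim. By the geometric mean of the two bounds, the inner sum is
$o(n)(df)^{-1/4}$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:min}
Put $\mathcal W_0=(n/2\theta)^{n-1}/\prod_{a=1}^{n-1}u(a)$. Then
$\mathcal W(I_0)\sim\mathcal W_0$, and
$\mathcal W(I)\ge(1-o(1))\mathcal W_0$ uniformly in $I$.
\end{proposition}
\begin{proof}
We have $W(0)=1$, and the other members of $I_0$ are ordinary. So the first
assertion follows from \eqref{eq:WI}, \eqref{eq:lin} and Lemma \ref{lem:pnt}.
For general $I$, Proposition \ref{prop:logr} and \eqref{eq:norm} give
$\mathcal W(I)=F\mathcal W_0\exp(O(\ell^4))$. We may therefore assume that
$\log F\le\ell^5$.

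Let $\mathcal P$ be the set of primes up to $n/2$ that do not divide $a_0$. If
$j\le n/2$ is composed of primes in $\mathcal P$, then $j$ or $2j$ is counted
by $W(a_0)$, according as $a_0$ is even or odd. So there are at most $F$ such
$j$, and in particular $|\mathcal P|\le F$.

Let $s$ be the number of primes in $\mathcal P$ below $y_1=\exp(\sqrt{\log n})$.
A product of at most $\frac12\sqrt{\log n}$ of them is at most $\sqrt n$. Since
$\log F=o(\sqrt{\log n})$, counting squarefree products gives $2^s\le F$. If
$s\ge1$, counting the powers of one prime gives $F\ge\frac12\sqrt{\log n}$. We
write $\mathcal E$ for any quantity that is $o(1)$ when $s=0$ and $o(\log F)$
when $s\ge1$.

Take $\eta=1/\log(s+8)<1/2$. The primes in $\mathcal P$ that are at least $y_1$
contribute at most $Fy_1^{-1/2}=o(1)$ to $\sum_{p\in\mathcal P}p^{\eta-1}$. The
other $s$ primes contribute $O(\log\log(s+8))$, as we see by separating those
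up to $s+8$ from the rest. When $s\ge1$, any fixed power of $\log(s+8)$ is
$o(\log F)$. Hence
\begin{equation}\label{eq:E}
\eta^{-2}\Big(\prod_{p\in\mathcal P}(1+8p^{\eta-1})-1\Big)=\mathcal E,\qquad
\sum_{p\in\mathcal P}\frac1p=\mathcal E.
\end{equation}

Assume for the moment that every prime in $(n/2,n]$ divides $a_0$. If $a\in I$
and $a\ne a_0$, each prime up to $n$ dividing $a$ either divides $a-a_0$ or
lies in $\mathcal P$. So $m(a)\le(\log n+s)/y+F/y_1$, and $a$ is ordinary.

Let $M_d$ and $M_d'$ count the $a\in I\setminus\{a_0\}$ with $d\mid a$ and with
$d\mid a-a_0$, respectively. Then $|M_d-M_d'|\le2$, and
\[
\sum_{a\ne a_0}(r(a)-r(a-a_0))=-\sum_d\beta(d)(M_d-M_d').
\]
Write $d=d'f$, where $d'\mid a_0$ and $f$ is composed of primes in
$\mathcal P$. If $f=1$, then $M_d=M_d'$. If $d'\ge n$, both counts vanish. By
\eqref{eq:beta}, the sum is therefore
\[
\ll\sum_{f>1}\psi_\eta(f)f^{\eta-1}
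\sum_{d'<n}\Big(\frac{d'}n\Big)^\eta\frac{\psi_\eta(d')}{d'},
\]
which is $\mathcal E$ by \eqref{eq:psi} and \eqref{eq:E}. The function $r$ is
even, so Lemma \ref{lem:pnt} gives $\sum_{a\ne a_0}(r(a-a_0)-1)=o(1)$. With
\eqref{eq:lin}, we conclude that $\sum_{a\ne a_0}\log r(a)=\mathcal E$.

A prime dividing $a_0$ has at most $\lfloor(n-1)/p\rfloor$ multiples in
$I\setminus\{a_0\}$, and a prime in $\mathcal P$ has at most one more. So by
\eqref{eq:E},
\[
\prod_{a\ne a_0}u(a)\le e^{\mathcal E}\prod_{a=1}^{n-1}u(a).
\]
Now \eqref{eq:WI} gives
$\mathcal W(I)\ge Fe^{\mathcal E}\mathcal W_0\ge(1-o(1))\mathcal W_0$.

To remove the assumption, choose $t$ divisible by every prime up to $n/2$ with
$a_0+t$ divisible by every prime in $(n/2,n]$. The sums $W(a)$ and $W(a+t)$
differ only in terms $b$ that are primes in $(n/2,n]$. Each such prime divides
at most two members of $I$ and two of $I+t$. Thus
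\[
W(a_0+t)\le F,\qquad\sum_{a\in I}|W(a)-W(a+t)|\ll\frac n{\log n}.
\]
By Lemma \ref{lem:one}, $W$ is least on $I+t$ at $a_0+t$, so the preceding case
applies to $I+t$. It also shows that $a+t$ is ordinary for $a\ne a_0$, whence
$W(a+t)\gg n/\ell$ by \eqref{eq:r} and \eqref{eq:rm}. Therefore
$\mathcal W(I)\ge(1-o(1))\mathcal W(I+t)\ge(1-o(1))\mathcal W_0$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
We have $\Xi(I_0)=1$, and $\Xi(I)\ge1$ for every $I$ by \eqref{eq:xi}. So
Theorem \ref{thm:asym} and Proposition \ref{prop:min} give
\[
\min_IC(I)\sim C(I_0)\sim
\frac{2\pi\theta\Delta\,u(n)(n/e)^n}{(2\theta)^n\prod_{b\in[n]}u(b)^2}.
\]
By \eqref{eq:cz} with $z=n$, the denominator is asymptotic to
\[
c_0^n\prod_{2<p\le n}\Big(\frac{p-1}{p-2}\Big)^{-2\{n/p\}}.
\]
Stirling's formula yields the stated asymptotic for the minimum. In that
formula $\kappa>1$, while $u(n)$ and the product over $p$ lie between $1$ and
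$(\log n)^{O(1)}$. This proves the lower bound and the sharpness of the
exponent $-1/2$.
\end{proof}

\section{Two arbitrary intervals}\label{sec:two}

In this section $z=\sqrt n$, and $q,u,\theta,K$ refer to this value. Lemma
\ref{lem:beta} used that $[n]$ contains no multiple of a number exceeding $n$.
We replace it with a weaker estimate.

\begin{lemma}\label{lem:two}
Let $I,J$ be intervals of length $n$, and let $J_a$ be the set of $b\in J$ with
$a+b$ odd. Then
\[
\sum_{a\in I}\Big|\sum_{b\in J_a}K(a,b)-\frac n2\Big|\ll n^{3/2}(\log n)^2.
\]
\end{lemma}
\begin{proof}
Write $K(a,b)=\theta u(a)u(b)\sum_{d\mid g}\mu(d)$, where $g=\gcd(a,b,q)$. If
$g>1$, fix a prime $p\mid g$ and pair each $d\mid g/p$ with $dp$. This shows
that $|\sum_{d\mid g,\,d\le n}\mu(d)|$ is at most the number of divisors of $g$
in $(n,nz]$. Each number in this range divides both $a$ and $b$ for at most one
pair in $I\times J$. So restricting to $d\le n$ costs $O(nz(\log n)^2)$ in
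total.

For $d\mid q$ we have
\[
u(b)1_{d\mid b}=u(d)1_{d\mid b}\prod_{p\mid q/d}
\Big(1+\frac{1_{p\mid b}}{p-2}\Big).
\]
This function has mean $\nu(d)\ll u(d)/d$. As in the proof of Lemma
\ref{lem:ap}, its sum over $J_a$ is $n\nu(d)/2+O(\log n)$. These errors,
weighted by $u(a)$ and summed over $a\in I$ and $d\mid a$ with $d\le n$,
contribute $O(n(\log n)^3)$.

Each $d>n$ divides at most one $a\in I$. So restoring these $d$ in the main
terms costs $\ll n\log n\sum_{d\mid q}u(d)/d\ll n(\log n)^2$. The completed
main term for each $a$ is $n/2$ times the mean of $K(a,\cdot)$, and this mean
is $1$.
\end{proof}

We need two classical bounds for a nonnegative $N\times N$ matrix $A$. If each
row has sum $1$ and each entry is at most $1/k$, with $k$ a positive integer,
then
\begin{equation}\label{eq:breg}
\perm A\le\big((k!)^{1/k}/k\big)^N.
\end{equation}
This follows from Br\'egman's theorem \cite{B} by linearity in each row; see
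Soules \cite{S}. Next, Gurvits's form \cite{G} of the van der Waerden
inequality states that
\[
\perm A\ge\frac{N!}{N^N}\inf_{x_j>0}\frac{\prod_i\sum_jA_{ij}x_j}{\prod_jx_j}.
\]
Let $Q$ be doubly stochastic and vanish wherever $A$ does. The weighted
arithmetic--geometric mean inequality then gives
\begin{equation}\label{eq:gur}
\perm A\ge\frac{N!}{N^N}
\exp\Big(-\sum_{Q_{ij}>0}Q_{ij}\log\frac{Q_{ij}}{A_{ij}}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Put $t=\log x/\log n\le n/\ell^5$ and $E=\sqrt n(\log n)^3+t\ell^3$. Each
member of $I$ or $J$ has at most $t$ prime factors exceeding $n$.

Assume that $C(I,J)>0$. A coprime matching has no pair of even numbers, and so
has at most one pair of odd numbers. Define its \emph{core} to consist of that
pair, if present, and all pairs containing a rich number. By Lemma
\ref{lem:rich}, the number of cores that occur is between $1$ and
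$\exp(O((\log n)^7))$.

Fix one of them. The remaining numbers form two blocks $X\subset I$,
$Y\subset J$, which can be matched independently. In each block, $X$ and $Y$
consist of ordinary numbers of opposite parities, and
$|X|=|Y|=N=n/2+O((\log n)^6)$. On $X\times Y$ put
\[
A(a,b)=\frac{2\theta u(a)u(b)}n1_{\gcd(a,b)=1}.
\]
By \eqref{eq:norm} and Stirling's formula, it suffices to prove that
\begin{equation}\label{eq:goal}
\perm A=\exp(-N+O(E)).
\end{equation}

The nonzero entries of $A$ lie between $1/n$ and $O(\ell^2/n)$. We have
$A(a,b)=2K(a,b)/n$ unless $a$ and $b$ share a prime exceeding $z$. The number
of such pairs is at most
\[
\sum_{z<p\le n}(2n/p)^2+nt\ll n^{3/2}+nt.
\]
Let $\rho_a$ and $\rho_b'$ be the row and column sums of $A$. Lemma
\ref{lem:two}, applied in both directions, gives
\[
\delta:=\sum_a|\rho_a-1|+\sum_b|\rho_b'-1|\ll\sqrt n(\log n)^2+t\ell^2.
\]
In particular $\delta=o(n/\ell^2)$ and $\ell\delta\ll E$.

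As in \cite{SS}, we use numbers without small prime factors to absorb the
errors. Let $X'\subset X$ and $Y'\subset Y$ consist of the members with no odd
prime factor up to $y$ and with row or column sum at most $2$. The second
condition excludes at most $\delta$ numbers, so the fundamental lemma of the
sieve gives $|X'|,|Y'|\gg n/\ell$. Each $a\in X$ is coprime to all but
$2nm(a)+t=o(n/\ell)$ members of $Y'$. The same holds for $b\in Y$ and $X'$.

It follows that $\rho_a\gg1/\ell$. After dividing each row of $A$ by its sum,
we may apply \eqref{eq:breg} with $k\gg n/\ell^3$. Since
$\prod\rho_a\le e^\delta$, we get
$\perm A\le\exp(-N+\delta+O(\ell^3\log n))$. This is the upper bound in
\eqref{eq:goal}.

For the lower bound put
\[
A'(a,b)=\frac{A(a,b)}{\max(1,\rho_a)\max(1,\rho_b')}.
\]
Then $\sum|A-A'|\le\delta$, and $A'\ge1/(4n)$ at the coprime pairs in
$X'\times Y'$. Write the row and column sums of $A'$ as $1-\alpha_a$ and
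$1-\alpha_b'$. Then $0\le\alpha_a,\alpha_b'\le1$ and
$\delta':=\sum\alpha_a=\sum\alpha_b'\le2\delta$.

If $\delta'=0$, let $Q=A'$. Otherwise, for $a\in X$ and $b\in Y$, let $S(a,b)$
be the set of pairs $(a',b')\in X'\times Y'$ with
\[
\gcd(a,b')=\gcd(a',b')=\gcd(a',b)=1.
\]
It has at least $|X'||Y'|/2$ members. For each $a,b$ and each
$(a',b')\in S(a,b)$, add the amount $\alpha_a\alpha_b'/(\delta'|S(a,b)|)$ to
the entries of $A'$ at $(a,b')$ and $(a',b)$, and subtract it from the entry at
$(a',b')$. Call the result $Q$. Its row and column sums are $1$, and it
vanishes wherever $A$ does.

The total subtracted from any entry is $O(\delta\ell^2/n^2)=o(1/n)$, so
$Q\ge0$. The total added to any entry is $O(\ell/n)$, so $Q\ll\ell A$. Also
$\sum|Q-A|\le\delta+3\delta'\ll\delta$. Therefore
\[
\sum_{Q>0}Q\log\frac QA\le\sum_{Q>0}\frac QA\,|Q-A|\ll\ell\delta\ll E,
\]
and \eqref{eq:gur} gives the lower bound in \eqref{eq:goal}.
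\end{proof}

\subsection{Examples and a question}

The first alternative in Theorem \ref{thm:two} occurs for every large $n$, with
$x=e^{2n}$. Take $J=\{2,3,\dots,n+1\}$, and let $I$ contain the product of the
primes up to $n+1$.

Some restriction on $x$ is necessary. Fix a coprime permutation $\sigma$ of
$[n]$, and distinct primes $p_{ij}>n$ for $i,j\in[n]$ with $j\ne\sigma(i)$.
Choose $s>0$ divisible by all primes up to $n$, with every $p_{ij}\mid s+i$.
Then choose $s'>0$ with every $p_{ij}\mid s'+j$, and divisible by each of the
other primes dividing a member of $s+[n]$. The intervals $s+[n]$ and $s'+[n]$
have exactly one coprime matching.

We have determined the maximum of $C(I)$ less precisely than the minimum.
Theorem \ref{thm:order} and Lemma \ref{lem:one} give
\[
\max_IC(I)=C([n])\exp\big(O((\log\log n)^4)\big).
\]
We do not know whether the last factor is bounded.

\end{document}
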